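\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqt}{\mathbb{F}_{q^t}}
\newcommand{\fqstar}{\mathbb{F}_q^{\times}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\CA}{\mathrm{CA}}
\newcommand{\A}{\mathcal{A}}

\title{Covering arrays from maximal sequences\\ without character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{The subject of this paper} is a theorem of Tzanakis, Moura, Panario and Stevens, which builds covering arrays of arbitrary strength $t$ by taking discrete logarithms modulo $v$ of a maximal sequence over $\fq$. The original proof uses multiplicative characters and Jacobi sums. We give a one-page proof that uses only linear algebra and one sum of squares. A $t$-tuple missing from the array would yield many hyperplanes of $\fq^t$ that all avoid the same large set of vectors, and this is impossible because any two hyperplanes share exactly $q^{t-2}$ vectors. The proof applies under a weaker hypothesis than that of the original theorem.
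\end{abstract}

\section{Introduction}

\textsc{A covering array} $\CA(N;t,k,v)$ has $N$ rows, $k$ columns and $v$ symbols, and any $t$ of its columns display all $v^t$ possible $t$-tuples among their rows. The number $t$ is its \emph{strength}. Such arrays serve as test plans in which every interaction of $t$ factors is exercised.

Finite fields supply several direct constructions. Raaphorst et al.\ \cite{RMS} obtain strength $3$ from a pair of maximal sequences. Colbourn \cite{Colbourn} reaches every strength by reducing discrete logarithms modulo $v$. Tzanakis et al.\ \cite{TMPS} apply this reduction to maximal sequences, and their sufficient condition for the result to be a covering array is the main theorem of Chapter~5 of the thesis \cite{Thesis}. Its proof, in \cite[Section~5.3]{Thesis}, expands an indicator function in multiplicative characters, estimates separately the rows in which the sequence vanishes, and transforms what remains into Jacobi sums, whose absolute value is then quoted.

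Our argument is a second moment count, and its ingredients have a history. The bound on points and hyperplanes without incidences (Lemma~\ref{lem:hyperplanes}) is a form of results of Alon \cite{Alon} and Haemers \cite{Haemers}; proofs of such bounds by a variance computation appear in Murphy and Petridis \cite{MP} and Stinson \cite{Stinson}. The closest earlier idea is the Chebyshev argument in Schmidt's book \cite[Chapter~IV]{Schmidt}, which estimates the number of solutions of a diagonal equation by letting the coefficients vary. In the case of three terms, McAvoy \cite{McAvoy} computes the second moment over the coefficients, and Cilleruelo \cite{Cilleruelo} counts solutions in subgroups by means of Sidon sets. We have not found these methods applied to the theorem above.

This paper contributes the following.
\begin{itemize}
\item We prove the theorem in full by exhibiting one configuration of vectors and hyperplanes. No characters occur, and the rows in which the sequence vanishes need no estimate.
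\item We weaken the stated hypothesis on $q$. For strengths $3$ and $4$, it is enough that $q\geq v^4+4$ and $q\geq v^3+3$, respectively.
\end{itemize}

Section~\ref{sec:prelim} defines the arrays and Section~\ref{sec:main} states the results. Section~\ref{sec:proof} contains the whole proof, which relies on none of the works cited above. Section~\ref{sec:eval} compares it with other approaches.

\section{Preliminaries}
\label{sec:prelim}

\textsc{Throughout the paper}, $q$ is a prime power, $t\geq2$ is an integer, $v$ is a positive divisor of $q-1$, and $\alpha$ is a primitive element of $\fqt$. We write $[a,b]=\{a,a+1,\dots,b\}$ and $[t]_q=(q^t-1)/(q-1)$.

The element $\omega=\alpha^{[t]_q}$ has order $q-1$, so it generates $\fqstar$. Let
\[
H=\langle\omega^v\rangle,\qquad |H|=\frac{q-1}{v}.
\]
A nonzero $b\in\fq$ satisfies $\log_\omega b\equiv l\pmod v$ exactly when $b\in\omega^lH$.

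The trace $\Tr(x)=x+x^q+\dots+x^{q^{t-1}}$ is an $\fq$-linear map from $\fqt$ to $\fq$. Being a polynomial of degree less than $q^t$, it is not identically zero. Hence, for $\gamma\in\fqt$,
\begin{equation}\label{eq:trace}
\Tr(x\gamma)=0\ \text{ for all }x\in\fqt\quad\Longleftrightarrow\quad\gamma=0.
\end{equation}
The sequence $(\Tr(\alpha^i))_{i\geq0}$ is the \emph{maximal sequence} associated with $\alpha$.

\begin{definition}[Cyclic trace array modulo $v$ \cite{Thesis}]
For $C\subseteq[0,q^t-2]$, the array $\A(\alpha,C;v)$ has rows indexed by $i\in[0,v[t]_q-1]$ and columns indexed by $c\in C$. Its $(i,c)$ entry is $\log_\omega\Tr(\alpha^{i+c})\bmod v$ when this trace is nonzero, and is $0$ otherwise.
\end{definition}

A \emph{hyperplane} of $\fq^t$ is a subspace of dimension $t-1$, that is, a set $y^\perp=\{z\mid y\cdot z=0\}$ with $y\neq0$. A \emph{box} is a product $b_1H\times\dots\times b_tH$ with $b_1,\dots,b_t\in\fqstar$.

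\section{Main results}
\label{sec:main}

\textsc{We state the theorem} with two conditions on $q$. The first is the one in \cite[Section~5.2.2]{Thesis}, and the second is the one that our proof uses.

\begin{theorem}[Main theorem]\label{thm:main}
Let $C\subseteq[0,q^t-2]$ be such that every $t-1$ of the elements $\alpha^c$, $c\in C$, are linearly independent over $\fq$. Suppose that
\begin{equation}\label{eq:old}
q^{\frac t2-2}(q-tv)\geq v^{t-1}
\end{equation}
or, more generally, that
\begin{equation}\label{eq:new}
\left(\frac{q-1}{v}\right)^{t-1}>q^{\frac t2}.
\end{equation}
Then $\A(\alpha,C;v)$ is a $\CA(v[t]_q;t,|C|,v)$.
\end{theorem}

\begin{remark}[The hypothesis on $C$]
In \cite{Thesis} this hypothesis is given in five equivalent forms, of which ours is the second. Each form excludes a nontrivial relation $\sum y_j\alpha^{c_j}=0$ among $t-1$ of the elements. For the forms involving the minimal polynomial of $\alpha$ and the flats of $PG(t-1,q)$, this is a matter of definition. For those involving shifts of the sequence and orthogonal arrays, it follows from \eqref{eq:trace}, by which the columns of traces satisfy the same linear relations as the elements $\alpha^c$.
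\end{remark}

The next two corollaries are stated in \cite{Thesis} for $q\geq v^4+6v^3+9v^2$ and $q\geq v^3+4v$, respectively.

\begin{corollary}[Strength $3$]
Let $t=3$ and $C=[0,q^2+q]$. If $q\geq v^4+4$, then $\A(\alpha,C;v)$ is a $\CA(v[3]_q;3,q^2+q+1,v)$.
\end{corollary}

\begin{proof}
No two of the $\alpha^c$ are proportional over $\fq$, since $\fqstar=\langle\alpha^{q^2+q+1}\rangle$. Also $(q-1)^4>q^3(q-4)\geq q^3v^4$, which gives \eqref{eq:new}.
\end{proof}

\begin{corollary}[Strength $4$]
Let $t=4$ and $C=\{j(q+1)\mid j\in[0,q^2]\}$. If $q\geq v^3+3$, then $\A(\alpha,C;v)$ is a $\CA(v[4]_q;4,q^2+1,v)$.
\end{corollary}

\begin{proof}
By a theorem of Ebert \cite{Ebert}, any three of the elements $\alpha^{j(q+1)}\in\mathbb{F}_{q^4}$, $j\in[0,q^2]$, are linearly independent over $\fq$. Also $(q-1)^3>q^2(q-3)\geq q^2v^3$, which gives \eqref{eq:new}.
\end{proof}

\section{Proof of the main theorem}
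\label{sec:proof}

\subsection{Overview}

\textsc{Before logarithms are taken}, the rows of $t$ chosen columns lie in a subspace of $\fq^t$, and a prescribed $t$-tuple of symbols corresponds to a box. We must show that the subspace meets the box. The point is that a box is unchanged when its coordinates are multiplied by elements of $H$, whereas a hyperplane moves. Thus one hyperplane avoiding a box produces many.

\subsection{A preliminary result}

\begin{lemma}[Vectors missed by hyperplanes]\label{lem:hyperplanes}
At most $(q-1)q^t/m$ vectors of $\fq^t$ lie outside the union of $m\geq1$ distinct hyperplanes.
\end{lemma}

\begin{proof}
Let $f(z)$ be the number of the hyperplanes that contain $z\in\fq^t$. Each hyperplane has $q^{t-1}$ vectors and any two share $q^{t-2}$, so
\[
\sum_z f(z)=mq^{t-1},\qquad \sum_z f(z)^2=mq^{t-1}+m(m-1)q^{t-2}.
\]
Expanding the square gives
\begin{equation}\label{eq:variance}
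\sum_z\bigl(qf(z)-m\bigr)^2=m(q-1)q^t.
\end{equation}
Each vector outside the union contributes $m^2$ to this sum.
\end{proof}

\subsection{First part of the proof: hyperplanes meet boxes}

\begin{proposition}\label{prop:box}
If \eqref{eq:new} holds and $y\in\fq^t$ has no zero coordinate, then $y^\perp$ meets every box.
\end{proposition}

\begin{proof}
Suppose that $y^\perp$ avoids a box $B$, and pick $b\in B$. We multiply vectors coordinatewise, and set
\[
U=\{1\}\times H\times\dots\times H\subseteq\fq^t,\qquad m=|U|=\left(\frac{q-1}{v}\right)^{t-1}.
\]
The vectors $uy$, $u\in U$, are distinct and have the same nonzero first coordinate, so no two are proportional. The same holds for the vectors $ub$. We therefore have
\begin{itemize}
\item $m$ distinct hyperplanes $(uy)^\perp$, with $u\in U$, and
\item $(q-1)m$ distinct vectors $a\,u'b$, with $a\in\fqstar$ and $u'\in U$.
\end{itemize}
None of these vectors lies on any of these hyperplanes, because $uu'b\in B$ and so
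\[
(uy)\cdot(a\,u'b)=a\,\bigl(y\cdot(uu'b)\bigr)\neq0 .
\]
Lemma~\ref{lem:hyperplanes} gives $(q-1)m\leq(q-1)q^t/m$. Thus $m\leq q^{t/2}$, contrary to \eqref{eq:new}.
\end{proof}

\subsection{Second part of the proof: from boxes to rows}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:old} implies \eqref{eq:new}, since by Bernoulli's inequality
\[
(q-1)^{t-1}\geq q^{t-2}(q-t+1)>q^{t-2}(q-tv)\geq q^{\frac t2}v^{t-1}.
\]
So we assume \eqref{eq:new}. Fix distinct $c_1,\dots,c_t\in C$ and symbols $l_1,\dots,l_t\in[0,v-1]$. Let $B=\omega^{l_1}H\times\dots\times\omega^{l_t}H$, and let $W$ be the image of the $\fq$-linear map
\[
T\colon\fqt\to\fq^t,\qquad T(x)=\bigl(\Tr(x\alpha^{c_1}),\dots,\Tr(x\alpha^{c_t})\bigr).
\]

By \eqref{eq:trace}, a vector $y$ lies in $W^\perp$ exactly when $\sum_j y_j\alpha^{c_j}=0$. By the hypothesis on $C$, a nonzero such $y$ has no zero coordinate. In particular, $y\mapsto y_1$ is injective on $W^\perp$, so $\dim W^\perp\leq1$. Hence $W$ is either all of $\fq^t$ or a hyperplane as in Proposition~\ref{prop:box}, and in both cases it meets $B$.

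Take $x$ with $T(x)\in B$. Then $x\neq0$, so $x=\alpha^{i+nv[t]_q}=\omega^{nv}\alpha^i$ for some integer $n$ and some $i\in[0,v[t]_q-1]$. As $\omega^{nv}\in H$, we have $T(\alpha^i)=\omega^{-nv}T(x)\in B$. This says that row $i$ of $\A(\alpha,C;v)$ has the entries $l_1,\dots,l_t$ in the columns $c_1,\dots,c_t$.
\end{proof}

\section{Evaluation of the proof}
\label{sec:eval}

\subsection{Comparison with earlier arguments}

\textsc{The main saving} comes from the choice of what to count. The character sum in \cite{Thesis} includes rows with a zero trace, and discounting them produces the term $tv$ in \eqref{eq:old}. Proposition~\ref{prop:box} can also be read as saying that a diagonal equation $a_1x_1^v+\dots+a_tx_t^v=0$ with nonzero coefficients has a solution with all $x_j\neq0$. The standard treatments of such equations \cite[Chapter~6]{LN}, \cite[Chapter~IV]{Schmidt} estimate the number of all solutions, after which those with a zero coordinate must again be removed. One can avoid this step by Fourier analysis on the cosets of $H$, but that calls for additive characters, their orthogonality relations and a bound on Gauss periods. Here we only ask whether a box is missed. A box contains no zero coordinates, and the single identity \eqref{eq:variance} answers the question.

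Condition \eqref{eq:new} is strictly weaker than \eqref{eq:old}: for example, $(q,t,v)=(97,3,3)$ satisfies only \eqref{eq:new}. Characters do retain an advantage in the constants. The intermediate estimates of \cite[Section~5.3]{Thesis}, before they are simplified to \eqref{eq:old}, have $\bigl((v-1)^t+(-1)^t(v-1)\bigr)/v$ in place of $v^{t-1}$. They give better thresholds for small $v$, which we do not recover.

\subsection{The number of occurrences of a tuple}

Chapter~6 of \cite{Thesis} studies how often a given tuple occurs. Identity \eqref{eq:variance} also gives an estimate of this kind.

\begin{proposition}
Let $C$ be as in Theorem~\ref{thm:main}, with no condition on the size of $q$. Fix $t$ columns and a $t$-tuple of symbols. Let $\lambda$ be the number of rows of $\A(\alpha,C;v)$ in which these columns have nonzero traces and display the tuple. Then
\[
\left|\lambda-\left(\frac{q-1}{v}\right)^{t-1}\right|\leq q^{\frac t2}.
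\]
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:proof}. The elements $\alpha^i$, $i\in[0,v[t]_q-1]$, represent the cosets of $H$ in $\fqt^\times$, so $\lambda=|T^{-1}(B)|/|H|$. If $W=\fq^t$, then $T$ is bijective and $\lambda=m$.

Otherwise $W=y^\perp$ and $T$ is $q$-to-one, so $\lambda=qs$ with $s=|B\cap W|/|H|$. Since $B\cap W$ is invariant under scalars from $H$, exactly $s$ of its vectors have first coordinate $b_1$. For fixed $u'$, the products $uu'b$ run through the vectors of $B$ with this first coordinate. Hence each of the $(q-1)m$ vectors $a\,u'b$ lies on exactly $s$ of the hyperplanes $(uy)^\perp$. By \eqref{eq:variance}, $(q-1)m(\lambda-m)^2\leq m(q-1)q^t$.
\end{proof}

\end{document}
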